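\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}^1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Radiation hydrodynamics with bounded density]{Existence and uniqueness for compressible radiation hydrodynamics with bounded density, vacuum and critical velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional barotropic radiation hydrodynamic equations with a general $C^1$ pressure law. The initial density is bounded, has no regularity and may vanish. The initial velocity is arbitrarily large and has the critical regularity $H^{1/2}$. For isotropic absorption, we prove that a local solution of Fujita--Kato type with bounded volume distortion exists if and only if $(1-\Delta)^{-1}\dv(\rho_0u_0)$ is bounded, and that this solution is unique. The condition holds automatically if $u_0\in B^{1/2}_{2,1}+\dot H^1$, and it can fail in $H^{1/2}$. In particular, the compatibility condition and all differentiability of the density are removed from the local existence theorem of Li and Zhu. The results include the compressible Navier--Stokes equations as a special case.
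\end{abstract}

\maketitle

\section{Introduction}

A viscous gas that exchanges momentum with a radiation field is described by its density $\rho(t,x)$, its velocity $u(t,x)$ and the specific radiation intensity $I(v,\Omega,t,x)$. Here $x\in\R^3$, and the frequency and direction $(v,\Omega)$ of the photons range over $E=\R^+\times S^2$. In units where the speed of light is $1$, the radiation hydrodynamic (RHD) equations are
\begin{equation}\label{sys}
\begin{cases}
I_t+\Omega\cdot\nabla I=A_r,\\[4pt]
\rho_t+\dv(\rho u)=0,\\[2pt]
\displaystyle(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)+Lu=-\int_EA_r\Omega\,d\Omega dv.
\end{cases}
\end{equation}
The pressure law is any $P\in C^1([0,\infty))$, for example $P=A\rho^\gamma$. The Lam\'e operator is
\[
Lu=-\mu\Delta u-(\lambda+\mu)\nabla\dv u,\qquad \mu>0,\quad \lambda+\tfrac23\mu\ge0,
\]
and we put $\nu=2\mu+\lambda$. With $I'=I(v',\Omega',t,x)$, the collision term
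\[
A_r=S-\sigma_aI+\int_E\Big(\frac v{v'}\sigma_sI'-\sigma_s'I\Big)d\Omega'dv'
\]
accounts for emission, absorption and scattering. We prescribe
\begin{equation}\label{data}
(I,\rho,\rho u)|_{t=0}=(I_0,\rho_0,\rho_0u_0).
\end{equation}

Weak solutions of an RHD model were constructed by Ducomet--Feireisl--Ne\v casov\'a \cite{DFN}, and Danchin--Ducomet \cite{DD} treated a simplified model in critical Besov spaces away from vacuum. With vacuum, Li--Zhu \cite{LZ} (see also \cite{LZ2}) extended the theory of Cho--Choe--Kim \cite{CCK} to \eqref{sys}. They obtained a unique local strong solution when, for some $\bar\rho\ge0$ and $3<q\le6$,
\begin{equation}\label{LZdata}
\rho_0-\bar\rho\in H^1\cap W^{1,q},\quad u_0\in L^6,\quad\nabla u_0\in H^1,\quad I_0\in L^2(E;H^1\cap W^{1,q}),
\end{equation}
and the following compatibility condition holds:
\begin{equation}\label{LZcomp}
Lu_0+\nabla P(\rho_0)+\int_EA_r|_{t=0}\,\Omega\,d\Omega dv\in\sqrt{\rho_0}\,L^2 .
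\end{equation}

More is known without radiation. Gong--Li--Liu--Zhang \cite{GLLZ} and Huang \cite{Hu} removed \eqref{LZcomp}, keeping $\nabla\rho_0\in L^q$ and $\nabla u_0\in L^2$. The critical Besov theory of Danchin \cite{Da} requires a continuous, positive density. Solutions with only bounded density go back to Hoff \cite{H95} and Desjardins \cite{De}. Their uniqueness was proved for linear pressure laws \cite{H06,DM}, and for general laws when the density has striated regularity \cite{DFP,LiZo}. Recently Pescatore--Violini \cite{PV} proved it for $C^1$ laws and bounded densities on the two-dimensional torus, with $u_0\in H^1$ and $\dv u\in L^1_tL^\infty_x$. Bounded densities have been combined with critical velocities for incompressible flow \cite{Zh,HSWZ}, and for pressureless flow with small data in $\dot B^{1/2}_{2,1}$ and no vacuum \cite{WWX}.

In this paper we solve \eqref{sys}--\eqref{data} for bounded densities and large velocities of regularity $H^{1/2}$. We show that the correct replacement for \eqref{LZcomp} is
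\[
(1-\Delta)^{-1}\dv(\rho_0u_0)\in L^\infty ,
\]
which is both necessary and sufficient in our class of solutions. To our knowledge this characterization, and the uniqueness for a general pressure law in three dimensions, are new even for the Navier--Stokes equations.

Radiation adds a specific difficulty. The difference of two rough densities can be controlled only in $H^{-1}$, so uniqueness calls for one derivative of the angular averages of $I$. The averaging lemma of Golse--Lions--Perthame--Sentis \cite{GLPS} gives half a derivative. We use averaging twice, in direct and in dual form, within an algebra of functions adapted to the light rays. This puts the averages of $I$, and of its product with an adjoint intensity, in $H^{1-2\eps}$ with norm $O(1/\eps)$. That rate suffices for an argument of Yudovich's type \cite{Yu}.

We use the following notation. We write $|f|_r=\|f\|_{L^r(\R^3)}$, and $\|f\|_{r_1,r_2}$ is the norm of $L^{r_1}_tL^{r_2}_x$ on the time interval under consideration. Also
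\[
\DD=\{f\in L^6:\nabla f\in L^2\},\qquad \dot f=f_t+u\cdot\nabla f,\qquad\langle\xi\rangle=(1+|\xi|^2)^{1/2}.
\]
Integrals over $E$ are taken with respect to $d\Omega dv$. We fix $\bar\rho\ge0$ and $q\in(3,6)$. Data satisfying \eqref{LZdata} with $q=6$ also satisfy it with smaller $q$.

Our standing assumptions on the coefficients are as follows. First, $\frac v{v'}\sigma_s=\rho\,k(v,v',\Omega\cdot\Omega')$ and $\sigma'_s=\rho\,k'(v,v',\Omega\cdot\Omega')$ with $k,k'\ge0$, and
\begin{equation}\label{as1}
k_0(v):=\Big(\int_Ek^2\,d\Omega'dv'\Big)^{1/2}\in L^1\cap L^2(\R^+),\qquad
\kappa(v):=\int_Ek'\,d\Omega'dv'\in L^1\cap L^\infty(\R^+).
\end{equation}
Second, $\sigma_a=\rho\,\sigma(v,\Omega,t,x,\rho)$, where $\sigma\ge0$ is $C^1$ in its last three arguments. For every $M$ there are $\alpha\in L^2\cap L^\infty(E)$ and $m\in L^2\cap L^q(\R^3)$ such that
\begin{equation}\label{as2}
|\sigma|+|\partial_\varrho\sigma|\le\alpha(v,\Omega),\qquad|\nabla_{t,x}\sigma|\le\alpha(v,\Omega)m(x)
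\end{equation}
at all points $(v,\Omega,t,x,\varrho)$ with $0\le\varrho\le M$. Third, $S\ge0$ has finite norm in
\begin{equation}\label{as3}
L^2(E;C^1_t(H^1\cap W^{1,q}))\cap C^1_t(L^1(E;L^1\cap L^2))\cap L^\infty_t(L^1(E;L^q)).
\end{equation}

\begin{remark}
Condition \eqref{as1} is the one in \cite{LZ}, and \eqref{as2} is a pointwise form of the condition on $\sigma$ made there. The first two spaces in \eqref{as3} are also those of \cite{LZ}. The third is used there implicitly, in the $L^q$ estimate of the radiation force.
\end{remark}

Section 2 states the results. Section 3 proves existence and uniqueness. Section 4 proves that the condition on the initial momentum is necessary.

\section{Main results}

The initial data always satisfy
\begin{equation}\label{reg}
\rho_0\ge0,\quad\rho_0-\bar\rho\in L^2\cap L^\infty,\quad u_0\in H^{1/2}+\DD,\quad I_0\in L^2(E;H^{1/2}\cap L^\infty).
\end{equation}
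The space $H^{1/2}+\DD$ contains the Fujita--Kato space $\dot H^{1/2}$. The time weights in the next definition are those of the heat flow with data in $\dot H^{1/2}$.

\begin{definition}[Solutions]\label{def}
Let $0<T\le1$. We call $(I,\rho,u)$ a solution on $[0,T]$ if:
\begin{enumerate}
\item it satisfies \eqref{sys}--\eqref{data} in the sense of distributions;
\item $\rho\ge0$, $\rho-\bar\rho\in L^\infty(0,T;L^2\cap L^\infty)$, $I\in L^\infty(0,T;L^2(E;L^2\cap L^\infty))$, $u(t)\in\DD$ for a.e.\ $t$, $t^{3/4}\dot u\in L^2(0,T;\DD)$, and
\[
\beta(t):=t^{1/4}(1+|\nabla u|_2)+t^{3/4}|\sqrt\rho\,\dot u|_2\in L^\infty(0,T)\cap L^2\big(0,T;\tfrac{dt}t\big);
\]
\item the flow $X$ of $u$ has bounded volume distortion: there is $C$ such that $C^{-1}|B|\le|X(t,B)|\le C|B|$ for all Borel sets $B$ and all $t\in[0,T]$.
\end{enumerate}
\end{definition}

By Lemma \ref{flow} below, (1) and (2) imply that $X$ exists and transports the mass. Hence, if $\inf\rho_0>0$, condition (3) just says that $1/\rho$ is bounded.

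\begin{theorem}[\textbf{Local existence and uniqueness}]\label{th1}
Assume \eqref{as1}--\eqref{as3} and \eqref{reg}. Assume also that
\begin{equation}\label{A}\tag{A}
\sigma\text{ does not depend on }\Omega,\qquad\sup_{\Omega,x}|I_0|+\sup_{\Omega,t,x}|S|\in L^2(\R^+).
\end{equation}
If the initial layer condition
\begin{equation}\label{comp}
(1-\Delta)^{-1}\dv(\rho_0u_0)\in L^\infty
\end{equation}
holds, then there is a solution on some interval $[0,T_*]$ with $T_*>0$. Any two solutions with these data coincide on their common interval of existence.
\end{theorem}

\begin{remark}\label{auto}
The kernel of $(1-\Delta)^{-1}\dv$ lies in $L^{3/2,\infty}\cap L^{6/5}$, and $B^{1/2}_{2,1}\subset L^{3,1}$. So \eqref{comp} holds for every bounded $\rho_0$ whenever $u_0\in B^{1/2}_{2,1}+\DD$. The choice $I_0=S=0$ gives the theorem for the barotropic Navier--Stokes equations.
\end{remark}

Let $J(t,\cdot)$ be the Jacobian of the flow, defined by $|X(t,B)|=\int_BJ\,dy$.

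\begin{theorem}[\textbf{Necessity and sufficiency of the initial layer condition}]\label{th2}
Assume \eqref{as1}--\eqref{as3}, \eqref{reg} and \eqref{A}. A solution exists on some interval if and only if \eqref{comp} holds. In that case
\begin{equation}\label{layerlim}
\lim_{t\to0}\big|\nu\log J(t)-(t^{-1}-\Delta)^{-1}\dv(\rho_0u_0)\big|_\infty=0 .
\end{equation}
For $\rho_0=\bar\rho=1$ there is $u_0\in\bigcap_{r>1}B^{1/2}_{2,r}\subset H^{1/2}$ for which no solution in the sense of Definition \ref{def} exists.
\end{theorem}

Assumption \eqref{A} compensates for the roughness of the density. We do not claim that it, or the regularity of $I_0$ in \eqref{reg}, is optimal. It is not needed for the data of \cite{LZ}.

\begin{theorem}[\textbf{Differentiable data without a compatibility condition}]\label{th3}
Assume \eqref{as1}--\eqref{as3} and
\begin{equation}\label{B}\tag{B}
\rho_0\ge0,\quad\rho_0-\bar\rho\in H^1\cap W^{1,q},\quad u_0\in\DD,\quad I_0\in L^2(E;H^1\cap W^{1,q}).
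\end{equation}
Then for some $T_*>0$ there is exactly one solution on $[0,T_*]$ such that
\begin{equation}\label{Breg}
\nabla\rho\in L^\infty(0,T_*;L^2\cap L^q),\qquad\nabla I\in L^\infty(0,T_*;L^2(E;L^2\cap L^q)).
\end{equation}
It satisfies $u\in L^\infty(0,T_*;\DD)$.
\end{theorem}

\section{The existence and uniqueness of local solutions}

We prove Theorems \ref{th1} and \ref{th3} together, and call their hypotheses cases (A) and (B). Put $a=\sigma+\kappa$ and $\mathcal KI=\int_EkI'\,d\Omega'dv'$, so that
\[
A_r=S-\rho aI+\rho\,\mathcal KI .
\]
We have $|\mathcal KI|_r\le k_0(v)\|I\|_{L^2(E;L^r)}$. The adjoint $\mathcal K^*$ satisfies the same bound with $k_0^*(v')=(\int_Ek^2d\Omega dv)^{1/2}\in L^2(\R^+)$. Integration along rays and Gronwall's inequality give
\begin{equation}\label{Ibasic}
\|I(t)\|_{L^2(E;L^2\cap L^\infty)}\le C,
\end{equation}
where $C$ depends on the data and on $\sup\rho$.

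By rotational symmetry $\int_Ek\,\Omega\,d\Omega dv=b(v')\Omega'$, and $b\in L^2(\R^+)$ because $k_0\in L^1$. With $\tilde a=a-b$, the momentum equation becomes
\begin{equation}\label{mom}
\rho\dot u+Lu+\nabla P=f:=f_S+\rho F,\qquad f_S=-\int_ES\Omega,\quad F=\int_E\tilde aI\Omega .
\end{equation}
Here $|f|_2+|f|_q\le C$, and $\tilde a$ satisfies \eqref{as2} with some $\alpha\in L^2(E)$.

\subsection{The flow and the initial layer}

In this subsection $(I,\rho,u)$ satisfies (1) and (2) of Definition \ref{def}. Following Hoff \cite{H95,H02}, set
\[
p=P(\rho)-P(\bar\rho),\quad\pi=\nu^{-1}\nabla\Delta^{-1}p,\quad w=u-\pi,\quad G=\nu\dv u-p=\nu\dv w .
\]
Then $Lw=f-\rho\dot u$, and $p$ is bounded in $L^2\cap L^\infty$. Elliptic estimates and interpolation give
\begin{gather}
|\nabla u|_6\le C\beta t^{-3/4},\qquad|u|_\infty+|\nabla u|_3\le C\beta t^{-1/2},\label{e1}\\
|\pi(x)-\pi(x')|\le C|x-x'|\log(e+|x-x'|^{-1}),\label{e2}\\
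|\nabla w|_\infty+|\nabla G|_3\le C\big(1+|\sqrt\rho\,\dot u|_2^{1/2}|\nabla\dot u|_2^{1/2}\big).\notag
\end{gather}
These constants depend only on the bounds for $\rho$ and $I$. In particular,
\begin{equation}\label{e3}
u\in L^2_tL^\infty,\qquad\nabla u\in L^4_tL^2,\qquad t^{1/2}(|\nabla w|_\infty+|\nabla G|_3)\in L^2(0,T).
\end{equation}

\begin{lemma}[\textbf{The flow}]\label{flow}
Exactly one trajectory $X(\cdot,y)$ of $u$ starts from each $y$, and $|X(t,y)-y|\le Ct^{1/2}$. The map $X(t,\cdot)$ is a homeomorphism that carries $\rho_0\,dy$ to $\rho(t)\,dx$. It and its inverse have moduli of continuity that depend only on the bounds in {\rm(2)}. If {\rm(3)} also holds, then
\begin{equation}\label{lag}
\rho(t,X)J=\rho_0,\quad\log J=\int_0^t\dv u(s,X)\,ds,\quad\sqrt{\rho_0}\,\big(u(t,X)-u_0\big)=\int_0^t\sqrt{\rho_0}\,\dot u(s,X)\,ds,
\end{equation}
where the integrals converge absolutely in $L^2$.
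\end{lemma}

\begin{proof}
By \eqref{e1}, trajectories exist forward and backward on all of $[0,T]$ and move at most $Ct^{1/2}$ during $[0,t]$. They are unique on $(0,T]$ by Osgood's criterion. Let $d$ be the distance between two distinct trajectories and $\phi=\log(e+1/d)$. Then $|\phi'|\le|\nabla w|_\infty+C\phi$, and $\int_s^T|\nabla w|_\infty\le C\log^{1/2}(1/s)$ by \eqref{e3}. Hence
\[
\phi(t)\ge c\,\phi(t')-C\log^{1/2}(1/s)\qquad(t,t'\in[s,T]).
\]
Also $|d(s)-d(0)|\le Cs^{1/2}$. If $d(0)\le s^{1/2}$, then $\phi(s)\ge\frac12\log(1/s)-C$, so $\sup_td(t)\le Cs^{c/4}$. This proves uniqueness from $t=0$ and the modulus of continuity of $X(t)$. Conversely, smallness of $d(t)$ forces smallness of $d(s)$ for each fixed $s>0$, and $d(0)\le d(s)+Cs^{1/2}$. This gives the modulus of the inverse.

On $[s,T]$ we have $u\in L^1_tW^{1,6}$ and $\dv u\in L^1_tL^\infty$. By \cite{DL}, the flow from $s$ to $t$ carries $\rho(s)dx$ to $\rho(t)dx$, and its Jacobian is the exponential of the integral of $\dv u$ along trajectories. We let $s\to0$, using that $X(s)\to\mathrm{id}$ uniformly and $(\rho,\rho u)(s)\to(\rho_0,\rho_0u_0)$ in distributions. This gives the transport of mass. Under (3), $\dv u(X)$ and $\sqrt{\rho_0}\,\dot u(X)$ lie in $L^1(0,T;L^2)$. So $\log J(s)$ and $\sqrt{\rho_0}\,u(s,X)$ converge in $L^2_{loc}$ as $s\to0$. The limits are identified by $J(s)\rightharpoonup1$ and $\int\rho_0u(s,X)h(X)dy=\int\rho u(s)h\,dx$ for test functions $h$.
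\end{proof}

Let $B_t(x)=e^{-|x|/\sqrt t}/(4\pi|x|)$ be the kernel of $(t^{-1}-\Delta)^{-1}$, and put
\[
\Psi_t=(t^{-1}-\Delta)^{-1}\dv(\rho_0u_0),\qquad R_t=(1-t\Delta)^{-1}=t^{-1}B_t*{}.
\]
Condition \eqref{comp} says that $\Psi_1\in L^\infty$. We have $|B_t|_1=t$, and the resolvent identity gives
\begin{equation}\label{res}
\Psi_1-\Psi_t=(t^{-1}-1)B_t*\Psi_1=(t^{-1}-1)B_1*\Psi_t .
\end{equation}
So $|\Psi_t|_\infty\le2|\Psi_1|_\infty$ for $t\le1$. The next lemma is the commutator identity of Lions \cite{Li} and Desjardins \cite{De}, localized at the parabolic scale.

\begin{lemma}[\textbf{The initial layer}]\label{layer}
Every solution satisfies
\[
|\nu\log J(t)-\Psi_t|_\infty\le C\|\beta\|_{L^\infty(0,t)}+C\int_0^t\beta^2\,\frac{ds}s\qquad(0<t\le T),
\]
where $C$ depends only on the bounds for $\rho$ and $I$.
\end{lemma}

\begin{proof}
Fix $t$, and write $K=\nabla B_t$ and $\beta^*=\|\beta\|_{L^\infty(0,t)}\ge t^{1/4}$. Since $\Delta G=\dv(\rho\dot u-f)$,
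\[
\nu\dv u=p+R_tG+K*f-K*(\rho\dot u).
\]
We have $|p|_\infty+|K*f|_\infty\le C$ and $|R_tG(s)|_\infty\le Ct^{-3/4}|G(s)|_2\le C\beta^*t^{-3/4}s^{-1/4}$. So the first three terms contribute at most $C\beta^*$ to $\nu\log J(t)$.

For the last term, cut $K$ off smoothly near the origin. This gives smooth kernels $K_\ell\to K$ in $L^1$ with $|K_\ell|\le|K|$ and $|\nabla K_\ell|\le C|x|^{-3}$. Let
\[
\psi(s)=(K_\ell*\rho u)(s,X(s,y))=\int K_\ell\big(X(s,y)-X(s,y')\big)\cdot\rho_0(y')u(s,X(s,y'))\,dy' .
\]
Differentiate using \eqref{lag}, and split the resulting integral at $|x-x'|=s^{1/2}$. Morrey's inequality and \eqref{e1} give
\begin{align*}
|\psi'(s)-(K_\ell*\rho\dot u)(s,X)|&\le C\sup_x\int\frac{|u(x)-u(x')|\,|u(x')|}{|x-x'|^3}\,dx'\\
&\le C|u|_\infty\big(s^{1/4}|\nabla u|_6+s^{-1/4}|u|_6\big)\le C\beta(s)^2/s .
\end{align*}
Moreover $\psi(0)=(K_\ell*\rho_0u_0)(y)$ and $|\psi(t)|\le Ct^{1/2}|u(t)|_\infty\le C\beta^*$. Integrate over $(0,t)$ and remove the cutoff. Since $\rho\dot u\in L^1_tL^2$ and $\rho_0u_0\in L^2+L^6$, the resulting inequality passes to the limit for a.e.\ $y$ along a subsequence.
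\end{proof}

\subsection{Estimates for the radiation intensity}

For a function $g(\Omega,t,x)$ with $0<t<1$, put $g^\#(\Omega,t,y)=g(\Omega,t,y+t\Omega)$. For $0<\eps\le\frac18$ define
\[
[g]_\infty=\operatorname*{ess\,sup}_{\Omega,y}\|g^\#(\Omega,\cdot,y)\|_{H^1(0,1)},\qquad
[g]_\eps=\|g^\#\|_{L^2(S^2;H^{1/2-\eps}_y(H^{1/2}(0,1)))}.
\]
A hat denotes the Fourier transform in $(t,x)$, and source terms are extended by zero in time. All constants below are independent of $\eps$.

\begin{lemma}[\textbf{Two-fold averaging}]\label{aver}\
\begin{enumerate}
\item[(i)] $[g_1g_2]_\eps\le C([g_1]_\eps[g_2]_\infty+[g_1]_\infty[g_2]_\eps)$.
\item[(ii)] If $\theta$ is a bounded function on $S^2$ with values in a Hilbert space, then
\[
\Big\|\int_{S^2}\theta g\,d\Omega\Big\|_{L^2(0,1;H^{1-2\eps})}\le C\eps^{-1/2}\sup|\theta|\,[g]_\eps .
\]
\item[(iii)] Let $g_t+\Omega\cdot\nabla g+\gamma g=h_1+h_2$ and $g|_{t=0}=g_0$, where $\gamma=\gamma(t,x)\in L^\infty$ and $\nabla\gamma\in L^2(0,1;H^{-1})$. Then, with $C$ depending on these two norms,
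\begin{align*}
[g]_\infty&\le C\big(\|g_0\|_{L^\infty}+\sup\nolimits_\Omega\|h_1+h_2\|_{2,\infty}\big),\\
[g]_\eps&\le C\big(\|g_0\|_{L^2(S^2;H^{1/2})}+\|h_1\|_{L^2(S^2\times(0,1);H^1)}\big)+C\eps^{-1/2}\big(\|\sup\nolimits_\Omega|\hat h_2|\|_{L^2(\R^4)}+[g]_\infty\big).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\frac12-\eps$ and $\delta_zg=g(\cdot+z)-g$, the shift being in space. For Hilbert-valued functions, and uniformly in $s\in[\frac38,\frac12]$,
\begin{equation}\label{gag}
\|g\|^2_{H^s}\simeq\|g\|^2_{L^2}+\int_{|z|\le1}\|\delta_zg\|_{L^2}^2\frac{dz}{|z|^{3+2s}} .
\end{equation}
Functions in $H^1_t$ are multipliers of $H_t^{\pm1/2}$. With the product rule for $\delta_z$, this proves (i).

The weight $\langle\tau\rangle$ for $g^\#$ corresponds to the weight $\langle\tau+\xi\cdot\Omega\rangle$ for $g$. Since $\xi\cdot\Omega$ is uniformly distributed on $[-|\xi|,|\xi|]$,
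\begin{equation}\label{sphere}
\int_{S^2}\frac{d\Omega}{\langle\tau+\xi\cdot\Omega\rangle}\le C\frac{\log(2+|\xi|)}{\langle\xi\rangle}\le\frac C\eps\langle\xi\rangle^{-2s}.
\end{equation}
Extend $g^\#$ to $t\in\R$ by a bounded extension operator for $H^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\langle\xi\rangle^{4s}\Big(\int_{S^2}|\hat g|\,d\Omega\Big)^2\le\frac C\eps\langle\xi\rangle^{2s}\int_{S^2}\langle\tau+\xi\cdot\Omega\rangle|\hat g|^2d\Omega .
\]
Integration in $(\tau,\xi)$ gives (ii).

The first bound in (iii) follows by integration along rays. For the second, we claim that a solution of $\phi'+\gamma\phi=\psi$ on $(0,1)$ satisfies
\begin{equation}\label{ode}
\|\phi\|_{H^{1/2}(0,1)}\le C\big(|\phi(0)|+\|\psi\|_{H^{-1/2}(\R)}\big).
\end{equation}
Indeed, $\phi_1=\phi(0)+\psi*1_{[0,1]}$ obeys this bound. On $(0,1)$ we have $\phi-\phi_1=-\int_0^t\gamma\phi$, so $\|\phi-\phi_1\|_{H^1}\le C\|\phi_1\|_{L^2}$ by Gronwall's inequality.

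Apply \eqref{ode} on each ray to $g^\#$ and to $\delta_zg^\#$. The source for the latter is
\[
\delta_z(h_1+h_2)^\#-(\delta_z\gamma^\#)\,g^\#(\cdot+z).
\]
By \eqref{gag}, it remains to estimate the contributions of $h_2$ and $\gamma$. From \eqref{sphere},
\begin{gather*}
\|h_2^\#\|^2_{L^2_\Omega H^s_yH_t^{-1/2}}\le\frac C\eps\int\sup_\Omega|\hat h_2|^2\,d\tau d\xi,\\
\int_{|z|\le1}\|\delta_z\gamma^\#\|^2_{L^2_{\Omega,y}H_t^{-1/2}}\frac{dz}{|z|^{3+2s}}\le\frac C\eps\int\langle\xi\rangle^{2s-2}\langle\xi\rangle^{-2s}|\widehat{\nabla\gamma}|^2d\tau d\xi\le\frac C\eps .
\end{gather*}
The factor $g^\#(\cdot+z)$ is a multiplier of $H_t^{-1/2}$ with norm at most $C[g]_\infty$. This proves (iii).
\end{proof}

Consider a solution in case (A). Continue $I$ up to $t=1$ by taking $\rho=0$ in the transfer equation for $t>T$. For each $v$ we apply (iii) with $\gamma=\rho a$, $h_1=S$ and $h_2=\mathcal K(\rho I)$. The hypothesis on $\gamma$ holds uniformly in $v$, by \eqref{as2} and the bound $|\gamma-\bar\rho\,a(v,t,x,\bar\rho)|\le C|\rho-\bar\rho|$ for $t<T$. Also $|h_2|\le Ck_0(v)$ and $|\hat h_2|\le k_0(v)\|\widehat{\rho I}(\cdot,\tau,\xi)\|_{L^2(E)}$. Hence
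\begin{equation}\label{Ireg}
\big\|[I]_\infty\big\|_{L^2(\R^+)}\le C,\qquad\big\|[I]_\eps\big\|_{L^2(\R^+)}\le C\eps^{-1/2}.
\end{equation}
The constants depend on the solution only through the bound for $\rho-\bar\rho$ in $L^2\cap L^\infty$.

\subsection{A priori estimates away from vacuum}

We use the following case of \cite[Theorems 2.1 and 2.3, Remark 2.3]{LZ}. Suppose that \eqref{LZdata} holds and $\inf\rho_0>0$, so that \eqref{LZcomp} is automatic. Then there is a strong solution on a maximal interval $[0,\overline T)$. On compact subintervals it satisfies
\begin{gather*}
\rho-\bar\rho\in C_t(H^1\cap W^{1,q}),\qquad I\in L^2(E;C_t(H^1\cap W^{1,q})),\\
u\in C_t\DD,\quad\nabla^2u\in C_tL^2\cap L^2_tL^q,\quad u_t\in L^\infty_tL^2\cap L_t^2\DD .
\end{gather*}
If $\overline T<\infty$, then $\|I\|_{L^2(E;H^1\cap W^{1,q})}+\|\rho-\bar\rho\|_{H^1\cap W^{1,q}}+|\nabla u|_2$ is unbounded as $t\to\overline T$. These strong solutions satisfy Definition \ref{def}.

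Fix such a solution, a number $\Lambda$, and $T\le1$ with $T<\overline T$. Put $Y=|u|_\infty^2+|\nabla u|_3^2+|\nabla u|_2^2$. In this subsection we assume that
\begin{equation}\label{boot}
|\log J(t)|_\infty\le\Lambda,\qquad tY(t)\le1\quad(0\le t\le T),\qquad\int_0^TY\,dt\le1 .
\end{equation}
In case (B) we also assume
\begin{equation}\label{bootB}
\|\nabla I\|_{L^2(E\times(0,T)\times\R^3)}\le1 .
\end{equation}
Constants $C$ may depend on $\Lambda$, the coefficients, and upper bounds for $\bar\rho$ and the norms of $\rho_0$, $I_0$, $S$ in \eqref{reg} and, in case (A), in \eqref{A}. They do not depend on $T$ or $\inf\rho_0$. By \eqref{lag} and \eqref{boot}, $|\log J|_2\le C$. Hence $\|\rho-\bar\rho\|_{L^2\cap L^\infty}\le C$, and \eqref{Ibasic} holds.

The first lemma contains Hoff's two energy estimates \cite{H95} for a linear system.

\begin{lemma}[\textbf{Estimates for the linear problem}]\label{lin}
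Let $V\in C_t\DD$, with $\nabla^2V\in C_tL^2$ and $V_t\in L^2_tH^1$, satisfy
\[
\rho\dot V+LV+\nabla\Pi=\rho\Phi+g,\qquad\Pi_t+\dv(\Pi u)=h,
\]
where $(\Pi,g)$ is $(0,0)$ or $(p,f_S)$, and $\Phi\in H^1((0,T)\times\R^3)$. Put
\[
N=\sup_t\big(|\Pi|_2+|\Pi|_6+|g|_{6/5}+|g|_2+|g_t|_{6/5}\big)+\|h\|_{2,2},\qquad Q=|\nabla V(0)|_2+\|\Phi\|_{2,2}+N .
\]
Then
\begin{align}
\|\nabla V\|_{\infty,2}^2+\|\sqrt\rho\,\dot V\|_{2,2}^2&\le CQ^2,\label{l1}\\
\|\sqrt{t\rho}\,\dot V\|_{\infty,2}^2+\|\sqrt t\,\nabla\dot V\|_{2,2}^2&\le CQ\big(Q+\|t\dot\Phi\|_{2,2}\big).\label{l2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma=\nu\dv V-\Pi$. Since $LV+\nabla\Pi=-\nabla\Gamma+\mu\curl\curl V$,
\begin{equation}\label{ell}
|\nabla\Gamma|_2+|\nabla V|_6\le C(|\sqrt\rho\,\dot V|_2+|\Phi|_2+N).
\end{equation}
For a large fixed $C_0$, the quantity
\[
\mathcal E=\frac1{2\nu}|\Gamma|_2^2+\frac\mu2|\curl V|_2^2-\int g\cdot V+C_0N^2
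\]
is comparable to $|\nabla V|_2^2+N^2$. Multiplying the equation by $V_t=\dot V-u\cdot\nabla V$ gives
\begin{align*}
\mathcal E'+|\sqrt\rho\,\dot V|_2^2&=\int\Big(\rho(\dot V-\Phi)\cdot(u\cdot\nabla V)+\rho\Phi\cdot\dot V-\frac1\nu(\Pi u\cdot\nabla\Gamma+h\Gamma)-g_t\cdot V\Big)\\
&\le\tfrac12|\sqrt\rho\,\dot V|_2^2+C(1+|u|_\infty^2)\mathcal E+C(|\Phi|_2^2+|h|_2^2).
\end{align*}
Gronwall's inequality and \eqref{boot} give \eqref{l1}.

Next apply $\mathcal D=\partial_t+\dv(u\,\cdot)$ to the equation. We have
\begin{gather*}
\mathcal D(\rho\phi)=\rho\dot\phi,\qquad\mathcal D\partial_j\phi=\partial_j\mathcal D\phi-\dv(\phi\,\partial_ju),\\
\mathcal D\partial_iV=\partial_i\dot V-\partial_iu\cdot\nabla V+\partial_iV\dv u.
\end{gather*}
Therefore
\[
\rho\ddot V+L\dot V=\rho\dot\Phi+g_t+\dv H,\qquad|H|\le C\big(|\nabla u|(|\nabla V|+|\Pi|)+|h|+|u||g|\big).
\]
This holds in $L^2_tH^{-1}$, and $\dot V\in L^2_tH^1$. Test it with $t\dot V$, and use \eqref{ell} and $tY\le1$:
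\[
\frac d{dt}\big(t|\sqrt\rho\,\dot V|_2^2\big)+\mu t|\nabla\dot V|_2^2\le C\big(|\sqrt\rho\,\dot V|_2^2+|\Phi|_2^2+|h|_2^2+N^2\big)+C|t\dot\Phi|_2|\sqrt\rho\,\dot V|_2 .
\]
Integration and \eqref{l1} give \eqref{l2}.
\end{proof}

We measure the initial velocity by
\begin{gather*}
Q_0(t)^2=|(1-t\Delta)^{-1/2}\nabla u_0|_2^2=|\nabla R_tu_0|_2^2+t^{-1}|u_0-R_tu_0|_2^2,\\
\beta_0(t)=t^{1/4}(1+Q_0(t)).
\end{gather*}
The function $Q_0$ is nonincreasing. For $u_0\in H^{1/2}+\DD$, Plancherel's theorem gives
\begin{equation}\label{b0}
\lim_{t\to0}\beta_0(t)=0,\qquad\int_0^1\beta_0^2\,\frac{dt}t<\infty .
\end{equation}
We now split $u$ into solutions of the linear problem, as in \cite{H02,Zh}.

\begin{lemma}[\textbf{Estimates for the velocity}]\label{vel}
For $0<\tau\le T$,
\[
|\nabla u(\tau)|_2+\tau^{1/2}|\sqrt\rho\,\dot u(\tau)|_2+\tau^{1/2}\|\nabla\dot u\|_{L^2(\tau/2,\tau;L^2)}\le C(1+Q_0(\tau)).
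\]
Consequently $\beta\le C\beta_0$ and $\|t^{3/4}\nabla\dot u\|_{2,2}^2\le C\int_0^T\beta_0^2\,dt/t$.
\end{lemma}

\begin{proof}
Write $u=V^1+V^2+V^3$, where
\begin{align*}
\rho\dot V^1+LV^1&=0,&V^1(0)&=u_0-R_\tau u_0\in H^2,\\
\rho\dot V^2+LV^2&=\rho F,&V^2(0)&=0,\\
\rho\dot V^3+LV^3+\nabla p&=f_S,&V^3(0)&=R_\tau u_0.
\end{align*}
Since $\inf\rho>0$, linear parabolic theory gives $V^1$ and $V^2$ with the regularity required in Lemma \ref{lin}, and $V^3$ is defined by difference.

For $V^3$ we have $h=(p-\rho P'(\rho))\dv u$, so $N\le C$ and $Q\le C+Q_0(\tau)$. For $V^1$, the energy identity gives $\|\nabla V^1\|_{2,2}^2\le C\tau Q_0(\tau)^2$. So $|\nabla V^1(s)|_2\le CQ_0(\tau)$ for some $s<\tau/4$, and we apply Lemma \ref{lin} from time $s$.

It remains to bound $V^2$. We have $|\dot{\tilde a}|\le C\alpha\,(m(1+|u|)+|\dv u|)$, so $\dot{\tilde a}$ is bounded in $L^2(E\times(0,T)\times\R^3)$. In case (B), $\dot I=(u-\Omega)\cdot\nabla I+A_r$. Hence \eqref{Ibasic}, \eqref{boot} and \eqref{bootB} give $\|F\|_{2,2}+\|t\dot F\|_{2,2}\le C$, and Lemma \ref{lin} applies.

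In case (A), let $\mathcal F=\int_{S^2}I\Omega\,d\Omega$ and $\mathcal P=\int_{S^2}I\,\Omega\otimes\Omega\,d\Omega$. By \eqref{Ireg} and Lemma \ref{aver}(ii) with $\eps=\frac18$, both are bounded in $L^2(\R^+\times(0,T);H^{3/4})$. Also $\mathcal F_t+\dv\mathcal P$ is bounded in $L^2$. With the inhomogeneous Littlewood--Paley blocks $\Delta_j$, write $F=\sum_{j\ge0}F_j$, where $F_j=\int_0^\infty\tilde a\,\Delta_j\mathcal F\,dv$. Then
\[
\dot F_j=\int_0^\infty\big(\dot{\tilde a}\,\Delta_j\mathcal F+\tilde a\,(\partial_t+u\cdot\nabla)\Delta_j\mathcal F\big)dv .
\]
Using \eqref{Ibasic} for the first term and $t|u|_\infty\le1$ for the second, we get
\[
\|F_j\|_{2,2}\le C2^{-3j/4},\qquad\|t\dot F_j\|_{2,2}\le C2^{j/4}.
\]
Let $V_j$ solve the problem for $V^2$ with $F_j$ in place of $F$. Then $V^2=\sum V_j$ by \eqref{l1}. Each norm of $V_j$ in \eqref{l1}--\eqref{l2} is at most $C2^{-j/4}$, which is summable.

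The last assertion of the lemma follows by summing over $\tau=2^{-j}T$.
\end{proof}

\begin{lemma}[\textbf{Estimates for the gradients of $\rho$ and $I$}]\label{high}
On $[0,T]$,
\[
\|\nabla\rho\|_{L^2\cap L^q}+\|\nabla I\|_{L^2(E;L^2\cap L^q)}+|\nabla u|_2\le C',
\]
where $C'$ depends also on the initial value of the left side, but not on $T$.
\end{lemma}

\begin{proof}
Use Lemma \ref{vel} with $Q_0\le|\nabla u_0|_2$. This bounds $|\nabla u|_2$. By interpolation between $L^2$ and $L^6$, it also gives $\int_{\tau/2}^\tau\|\rho\dot u\|_{L^2\cap L^q}\,dt\le C'\tau^{(6-q)/(4q)}$. Summing over dyadic $\tau$ and using $Lw=f-\rho\dot u$, we get
\[
\int_0^T\big(|\nabla w|_\infty+\|\nabla G\|_{L^2\cap L^q}\big)dt\le C'.
\]
Since $\nu\nabla\dv u=\nabla G+P'(\rho)\nabla\rho$, the continuity equation gives, for $r=2,q$,
\[
\frac d{dt}|\nabla\rho|_r\le C(1+|\nabla u|_\infty)|\nabla\rho|_r+C|\nabla G|_r .
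\]
The logarithmic estimate for singular integrals gives $|\nabla u|_\infty\le|\nabla w|_\infty+C\log(e+|\nabla\rho|_q)$. Gronwall's inequality for $\log(e+\|\nabla\rho\|_{L^2\cap L^q})$ now bounds $\nabla\rho$. Finally, differentiate the transfer equation and use \eqref{as2} and \eqref{Ibasic}:
\[
\frac d{dt}\|\nabla I\|_{L^2(E;L^r)}\le C\big(\|\nabla I\|_{L^2(E;L^r)}+1+|\nabla\rho|_r\big).
\]
This bounds $\nabla I$.
\end{proof}

\subsection{Proof of existence in Theorems \ref{th1} and \ref{th3}}

By Remark \ref{auto}, \eqref{comp} holds in both cases.

\smallskip\noindent\underline{Step 1}. Approximation of the data.
Let $u_0^n=R_\tau u_0$ with $\tau=1/n$. Its function $Q_0$ is at most that of $u_0$. For $\mathcal A=(1-\Delta)^{-1}\dv$ we have $(1-R_\tau)\mathcal A=(1-R_1)\nabla B_\tau*{}$. Therefore
\[
\mathcal A(\rho_0u_0^n)=R_\tau\Psi_1-R_\tau\mathcal A\big(\rho_0(u_0-u_0^n)\big)+(1-R_1)\nabla B_\tau*(\rho_0u_0^n).
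\]
The kernel of $R_\tau\mathcal A$ has $L^2$ norm at most $C\tau^{-1/4}$, and $|\nabla B_\tau|_{6/5}=C\tau^{1/4}$. Hence
\[
|\mathcal A(\rho_0u_0^n)|_\infty\le|\Psi_1|_\infty+C\beta_0(1/n).
\]
Let $I_0^n$ and $\rho_0^n-\ell_n$ be mollifications in $x$ of $I_0$ and $\rho_0$ at scale $\ell_n>0$, and put $\bar\rho_n=\bar\rho+\ell_n$. By dominated convergence we can let $\ell_n\to0$ so fast that $|(\rho_0^n-\rho_0)u_0^n|_6\le1$. Then
\[
\Lambda:=1+2\nu^{-1}\sup_n|\mathcal A(\rho_0^nu_0^n)|_\infty<\infty.
\]
These data satisfy \eqref{LZdata} and $\rho_0^n\ge\ell_n$. Let $(I^n,\rho^n,u^n)$ be the strong solutions, with maximal times $\overline T_n$.

\smallskip\noindent\underline{Step 2}. A uniform time of existence.
As long as \eqref{boot} holds, together with \eqref{bootB} in case (B), Lemmas \ref{layer} and \ref{vel} and \eqref{e1} give
\[
tY(t)\le C\beta_0(t)^2,\qquad|\log J^n(t)|_\infty\le\Lambda-1+C\sup_{(0,t)}\beta_0+C\int_0^t\beta_0^2\,\frac{ds}s .
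\]
In case (B), Lemma \ref{high} bounds the left side of \eqref{bootB} by $C'T^{1/2}$, with $C'$ independent of $n$. By \eqref{b0}, there is $T_*>0$, independent of $n$, such that all the assumed inequalities are strict when $T\le T_*$. By continuity they hold up to $\min(T_*,\overline T_n)$. Lemma \ref{high} for fixed $n$ and the blow-up criterion then give $\overline T_n>T_*$. So the bounds in Definition \ref{def} hold on $[0,T_*]$ uniformly in $n$.

\smallskip\noindent\underline{Step 3}. Passage to the limit.
For every $s>0$, $u^n$ is bounded in $L^\infty(s,T_*;W^{1,6})$, $u_t^n$ in $L^2(s,T_*;L^6)$, and $G^n$ in $L^2(s,T_*;W^{1,q})$. Along a subsequence, $u^n\to u$ locally uniformly on $(0,T_*]\times\R^3$, $G^n$ converges weakly in these spaces, and $I^n\rightharpoonup I$ in $L^2$. By Lemma \ref{flow} we may also assume that $X^n\to X$ locally uniformly. Each $X(t)$ is a homeomorphism, and each $X(\cdot,y)$ is a trajectory of $u$. By \eqref{lag},
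\begin{equation}\label{Jn}
\nu\log J^n(t)=\int_0^tG^n(\tau,X^n)\,d\tau+\int_0^t\big(P(\rho_0^n/J^n)-P(\bar\rho_n)\big)d\tau .
\end{equation}

The first integral is bounded in $L^2$, and we claim that it converges in $L^2_{loc}$ for each $t$. Its part over $(0,s)$ has $L^2$ norm at most $Cs^{3/4}$. In its part over $(s,t)$, H\"older continuity of $G^n$ allows us to replace $X^n$ by $X$. For fixed $y$, integration along $X(\cdot,y)$ is a bounded functional on $L^2(s,t;W^{1,q})$. So this part converges pointwise and boundedly, which proves the claim.

Since $P$ is locally Lipschitz, Gronwall's inequality applied to \eqref{Jn} shows that $\log J^n(t)$ is Cauchy in $L^2_{loc}$. Call the limit $\log J$, and define $\rho$ by $\rho(t,X)=\rho_0/J$. For $h\in C_c(\R^3)$ and $j=0,1,2$,
\[
\int(\rho^n)^jh\,dx=\int(\rho_0^n/J^n)^jh(X^n)J^n\,dy\longrightarrow\int(\rho_0/J)^jh(X)J\,dy .
\]
The case $j=0$ shows that $J$ is the Jacobian of $X$, which gives (3). The cases $j=1,2$ then show that $\rho^n(t)\to\rho(t)$ strongly in $L^2_{loc}$.

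The system is linear in $I$, and $|u^n|_6\le Ct^{-1/4}$. So we can pass to the limit in the weak formulation, including the initial data. The bounds in (2), the bound $\beta\le C\beta_0$ and, in case (B), the bounds of Lemma \ref{high} pass to the limit by lower semicontinuity. \qed

\subsection{Proof of uniqueness in Theorems \ref{th1} and \ref{th3}}

Let $(I_i,\rho_i,u_i)$, $i=1,2$, be solutions on $[0,T]$ with the same data. In case (B) both satisfy \eqref{Breg}. We write $\delta u=u_1-u_2$, and likewise for other quantities. It suffices to show that if the solutions agree up to a time $t_0\in[0,T)$, then they agree up to $t_0+\vartheta$ for some $\vartheta>0$.

Below, $t_0<t\le t_0+\vartheta$, the time variable is $s\in(t_0,t)$, and $\|\cdot\|$ is the norm of $L^2(t_0,t)$. Constants may depend on the two solutions, but not on $t$, $\vartheta$ or $\eps$. Let $\mathcal Y=L^{6/5}+L^2$, the dual of $L^2\cap L^6$. Define
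\begin{gather*}
U=|\sqrt{\rho_1}\,\delta u|_2,\qquad Z=|\sqrt{\rho_0}\,\partial_s\delta X|_2,\qquad D(s)=\int_{t_0}^sZ,\qquad D_\eps=D+e^{-1/\eps},\\
\mathcal J=\sup_{s\le t}\|\sqrt{\rho_0}\,\delta\log J(s)\|_{\mathcal Y},\qquad
\mathcal R=\sup_{s\le t}\Big\|\int_{t_0}^s\delta G(\tau,X_1)\,d\tau\Big\|_{\mathcal Y}.
\end{gather*}
Note that $|\sqrt{\rho_0}\,\delta X|_2\le D$. By \eqref{lag}, $Z\le C(s-t_0)^{1/4}$, and $\mathcal J$ and $\mathcal R$ are finite. Hardy's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{hardy}
\|s^{-1}D\|_{L^2}+\|s^{-3/4}D\|_{L^4}+\|s^{-1/2}D\|_{L^\infty}\le C\|Z\|.
\end{equation}
With norms over $(t_0,t_0+\vartheta)$, put
\[
\eta=\vartheta^{1/2}+\|s^{1/2}\nabla w_2\|_{2,\infty}+\|s^{1/2}\nabla G_2\|_{2,3}+\|s^{3/4}\nabla\dot u_2\|_{2,2}+\|\nabla u_2\|_{4,2}.
\]
By \eqref{e3}, $\eta\to0$ as $\vartheta\to0$.

\smallskip\noindent\underline{Step 1}. Comparison of the flows.
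As in \cite{CD}, we use the maximal function inequality
\begin{equation}\label{max}
|W(X_1)-W(X_2)|\le C|\delta X|\big(\mathcal M|\nabla W|(X_1)+\mathcal M|\nabla W|(X_2)\big).
\end{equation}
By (3), composition with $X_i$ is bounded on every $L^r$. We have
\[
\partial_s\delta X=\delta u(X_1)+u_2(X_1)-u_2(X_2).
\]
It follows first that
\begin{equation}\label{U0}
U\le CZ+C|\delta X|_\infty|\nabla u_2|_2\le C(s-t_0)^{1/4}.
\end{equation}
Next write $u_2=w_2+\pi_2$. For $\pi_2$, use \eqref{e2} where $|\delta X|\ge e^{-1/\eps}$ and \eqref{max} elsewhere. This gives $Z\le CU+|\nabla w_2|_\infty D+C\eps^{-1}D_\eps$. Finally, by \eqref{lag},
\[
\nu\,\delta\log J=\int_{t_0}^s\Big(\delta G(X_1)+G_2(X_1)-G_2(X_2)+P(\rho_0/J_1)-P(\rho_0/J_2)\Big)d\tau,
\]
and $|\sqrt{\rho_0}(G_2(X_1)-G_2(X_2))|_{6/5}\le CD|\nabla G_2|_3$ by \eqref{max}. With \eqref{hardy} we obtain
\begin{equation}\label{step1}
\|Z\|+\mathcal J\le C(\|U\|+\mathcal R)+C\eta(\|Z\|+\mathcal J)+C\eps^{-1}\|D_\eps\|.
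\end{equation}

\smallskip\noindent\underline{Step 2}. Comparison of functions of the density.
Fix $s$. Let $\theta(x,\varrho)$ satisfy
\[
|\theta|+|\varrho\,\partial_\varrho\theta|\le N,\qquad\big|\sup\nolimits_\varrho|\nabla_x\theta|\big|_2\le N
\]
for $0<\varrho\le\max_i\sup\rho_i$. Write $\delta(\rho\theta)=\rho_1\theta(x,\rho_1)-\rho_2\theta(x,\rho_2)$, so that $|\delta(\rho\theta)|_2\le CN$. For compactly supported $W$,
\[
\int\delta(\rho\theta)W\,dx=\int\rho_0\big(\theta(X_1,\rho_0/J_1)W(X_1)-\theta(X_2,\rho_0/J_2)W(X_2)\big)dy .
\]
Change one argument at a time and use \eqref{max}. This gives
\begin{equation}\label{cmp}
\Big|\int\delta(\rho\theta)W\,dx\Big|\le CN\big(\mathcal J\|W\|_{L^2\cap L^6}+D|W|_\infty+D|\nabla W|_2\big).
\end{equation}
The second term is absent if $\theta$ does not depend on $x$, and the first two are absent if $\theta=1$. A cutoff removes the support condition when $W\in H^1$. This separation of compression from displacement is the one used for the pressure in \cite{PV}, which builds on \cite{Lo}.

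Apply \eqref{cmp} to the mollification $W^\flat$ of $W$ at scale $e^{-1/\eps}$. Since
\[
|\nabla W^\flat|_2+e^{1/\eps}|W-W^\flat|_2\le C\|W\|_{\dot H^{1-2\eps}},
\]
we also obtain
\begin{equation}\label{cmp2}
\Big|\int\delta(\rho\theta)W\,dx\Big|\le CN\big((\mathcal J+D)\|W\|_{L^2\cap L^\infty}+D_\eps\|W\|_{\dot H^{1-2\eps}}\big).
\end{equation}

\smallskip\noindent\underline{Step 3}. The dual problem.
We estimate $U$ by duality, as in \cite{H06,DM}. To estimate $\mathcal R$ at the same time, we add a transported pressure to the dual equation. Let $\|g\|_{2,2}\le1$ and $\|\zeta\|_{L^2\cap L^6}\le1$, and define $\Pi$ by $\Pi(s,X_1)J_1=\zeta$. Then $\Pi$ is bounded in $L^2\cap L^6$, and
\begin{equation}\label{Pi}
\Pi_s+\dv(\Pi u_1)=0,\qquad\iint\Pi\,\delta G\,dxds=\int\zeta\int_{t_0}^t\delta G(s,X_1)\,ds\,dy .
\end{equation}
We claim that the problem
\begin{equation}\label{dual}
-\rho_1(\varphi_s+u_1\cdot\nabla\varphi)+L\varphi+\nabla\Pi=\sqrt{\rho_1}\,g,\qquad\varphi(t)=0
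\end{equation}
has a weak solution such that, with $\Gamma=\nu\dv\varphi-\Pi$,
\begin{equation}\label{dualb}
\|\sqrt{\rho_1}\,\varphi\|_{\infty,2}+\|\nabla\varphi\|_{\infty,2}+\|\nabla\varphi\|_{4,3}+\|\varphi\|_{4,\infty}+\|\Gamma\|_{L^2_sH^1}\le C .
\end{equation}

To see this, add $-\iota\varphi_s$ to the left side, with $0<\iota\le1$. Put $\pi^*=\nu^{-1}\nabla\Delta^{-1}\Pi$ and $\phi=\varphi-\pi^*$. By \eqref{Pi}, $|\pi^*_s|_2\le C|u_1|_\infty$. The equation becomes
\[
-(\rho_1+\iota)\phi_s-\rho_1u_1\cdot\nabla\phi+L\phi=\sqrt{\rho_1+\iota}\;g_1,\qquad\phi(t)=-\pi^*(t)\in\DD,
\]
with $\|g_1\|_{2,2}\le C$. Multiply by $-\phi_s$ and use $u_1\in L^2_sL^\infty$, and then use elliptic regularity. Uniformly in $\iota$,
\[
\|\nabla\phi\|_{\infty,2}+\|\sqrt{\rho_1+\iota}\,\phi_s\|_{2,2}+\|\nabla^2\phi\|_{2,2}\le C .
\]
This estimate uses no derivative of $\rho_1$. After subtracting the heat extension of the final datum, it also gives existence in $H^1_sL^2\cap L^2_sH^2$ by the method of continuity. Since $\Gamma=\nu\dv\phi$ and $\|\nabla\varphi\|_{2,6}\le C$, the last four bounds in \eqref{dualb} follow. The first follows on multiplying the equation by $\varphi$ and using the continuity equation. A weak limit as $\iota\to0$ satisfies \eqref{dualb} and
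\[
\iint\big(\rho_1\varphi\cdot(z_s+u_1\cdot\nabla z)+\mu\nabla\varphi:\nabla z+(\lambda+\mu)\dv\varphi\dv z-\Pi\dv z\big)=\iint\sqrt{\rho_1}\,g\cdot z
\]
for all $z\in H^1_{s,x}$ with compact support in $(t_0,t]\times\R^3$. This proves the claim.

The difference of the momentum equations is
\[
\rho_1(\partial_s+u_1\cdot\nabla)\delta u+L\delta u=-\nabla\delta P-\delta\rho\,\dot u_2-\rho_1\delta u\cdot\nabla u_2+\delta f .
\]
Let $\chi=\chi_0(s)\chi_1(x/n)$, where $\chi_0$ vanishes near $t_0$ and $\chi_1$ is a standard cutoff. Test this equation with $\chi\varphi$, and take $z=\chi\,\delta u$ above. Subtracting $\nu^{-1}\iint\chi\Pi\,\delta P$ from both sides, we find
\begin{equation}\label{id}
\iint\chi\Big(\sqrt{\rho_1}\,g\cdot\delta u+\frac1\nu\Pi\,\delta G\Big)=\iint\chi\Big(\frac1\nu\delta P\,\Gamma+\varphi\cdot\big(\delta f-\delta\rho\,\dot u_2-\rho_1\delta u\cdot\nabla u_2\big)\Big)+\mathrm{Err}.
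\end{equation}
Thus the rough pressure difference is paired only with $\Gamma\in L^2_sH^1$. The integrand of $\mathrm{Err}$ is bounded by a constant times
\[
(|\chi_s|+|u_1||\nabla\chi|)\rho_1|\varphi||\delta u|+|\nabla\chi|\big((|\nabla\varphi|+|\Pi|)|\delta u|+(|\nabla\delta u|+|\delta P|)|\varphi|\big).
\]
The terms with $\nabla\chi$ vanish as $n\to\infty$, because $|\nabla\chi|_\infty\to0$, $|\nabla\chi|_3\le C$, and $\nabla\chi$ is supported in $|x|\ge n$. The term with $\chi_s$ vanishes as $\chi_0$ increases to $1$, by \eqref{U0}.

We estimate the fluid terms uniformly in $\chi$. Apply \eqref{cmp} with $\theta=(P(\varrho)-P(0))/\varrho$ and with $\theta=1$. By \eqref{hardy} and \eqref{dualb},
\begin{align*}
\Big|\iint\chi\,\delta P\,\Gamma\Big|&\le C\int(\mathcal J+D)\|\Gamma\|_{H^1}ds\le C(\eta\mathcal J+\|D\|),\\
\Big|\iint\chi\,\delta\rho\,\dot u_2\cdot\varphi\Big|&\le C\int D\,|\nabla\dot u_2|_2(|\varphi|_\infty+|\nabla\varphi|_3)\,ds\le C\eta\|s^{-3/4}D\|_{L^4}\le C\eta\|Z\|,\\
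\iint\rho_1|\delta u||\nabla u_2||\varphi|&\le C\|U\|\,\|\nabla u_2\|_{4,2}\|\varphi\|_{4,\infty}\le C\eta\|U\|.
\end{align*}
The product $\delta f\cdot\varphi$ is integrable, so $\chi$ can be removed from that term.

\smallskip\noindent\underline{Step 4}. The radiation force.
We claim that there is a function $\omega\ge1$, which may depend on $\eps$ and $\vartheta$ but not on $t$, $g$ or $\zeta$, such that
\begin{equation}\label{rad}
\Big|\iint\delta f\cdot\varphi\Big|\le C\eta\mathcal J+C\eps^{-1}\|\omega D_\eps\|,\qquad\int_{t_0}^{t_0+\vartheta}\omega^2ds\le C\vartheta^{1/2}.
\end{equation}
Write $a_1$ and $\tilde a_1$ for the coefficients evaluated at $\rho_1$. Extend $\varphi$ by zero in time, and let the adjoint intensity $I^*$ solve
\[
-I^*_s-\Omega\cdot\nabla I^*+\rho_1a_1I^*=\rho_1\mathcal K^*I^*+\rho_1\tilde a_1\,\Omega\cdot\varphi,\qquad I^*=0\ \text{ for }s\ge t .
\]
By \eqref{dualb}, $I^*$ satisfies \eqref{Ibasic}. We have
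\[
(\partial_s+\Omega\cdot\nabla+\rho_1a_1-\rho_1\mathcal K)\delta I=-\delta(\rho a)I_2+\delta\rho\,\mathcal KI_2,\qquad\delta I(t_0)=0 .
\]
Integration by parts along rays therefore gives
\begin{equation}\label{three}
\iint\delta f\cdot\varphi=\iint\!\!\int_E\Big(\delta(\rho\tilde a)\,I_2\,\Omega\cdot\varphi-\delta(\rho a)\,I_2I^*+\delta\rho\,I^*\mathcal KI_2\Big).
\end{equation}
For these three terms we take $\theta=\tilde a\varphi$ (componentwise), $\theta=a$ and $\theta=1$ in Step 2. For the first, $N\le C\alpha(|\varphi|_\infty+|\nabla\varphi|_2)$ with $\alpha\in L^2(E)$. For the others, $N\le C$.

In case (B), differentiating the equation for $I^*$ shows that $\nabla I^*$ is bounded in $L^\infty_sL^2(E\times\R^3)$. Apply \eqref{cmp} for each $(v,\Omega)$ with $W=I_2\Omega$, $I_2I^*$ and $I^*\mathcal KI_2$. This gives \eqref{rad} with $\omega=1$.

In case (A), $\theta$ does not depend on $\Omega$, and we may take $\alpha=\alpha(v)$. We integrate in $\Omega$ first and apply \eqref{cmp2} to
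\[
W_1=\int_{S^2}I_2\Omega\,d\Omega,\qquad W_2=\int_{S^2}I_2I^*\,d\Omega,\qquad W_3=\int_EI^*\mathcal KI_2 .
\]
By \eqref{Ibasic}, their $L^2\cap L^\infty$ norms are bounded uniformly in time, in $L^2(dv)$ for $W_1$ and in $L^1(dv)$ for $W_2$. After reversing time, Lemma \ref{aver}(iii) applies to $I^*$ with $h_1=0$ and
\[
|h_2|\le Ck_0^*(v)+C\alpha(v)|\varphi|_\infty,\qquad|\hat h_2|\le k_0^*(v)\|\widehat{\rho_1I^*}\|_{L^2(E)}+|\widehat{\rho_1\tilde a_1\varphi}|.
\]
So both $I_2$ and $I^*$ satisfy \eqref{Ireg}. Parts (i) and (ii) of Lemma \ref{aver} now give
\[
\|W_1\|_{L^2_vL^2_sH^{1-2\eps}}+\|W_2\|_{L^1_vL^2_sH^{1-2\eps}}+\|(\mathcal KI_2,\mathcal K^*I^*)\|_{L^2(E;L^2_sH^{1-2\eps})}\le C\eps^{-1}.
\]
For $\mathcal KI_2$ we used (ii) with the $L^2(E)$-valued function $\Omega'\mapsto k$, whose norm is $k_0^*(v')$, and then integrated in $v'$. The term $\mathcal K^*I^*$ is symmetric. For $W_3$ we use
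\[
\delta_zW_3=\int_E\big((\delta_z\mathcal K^*I^*)\,I_2(\cdot+z)+I^*\,\delta_z\mathcal KI_2\big).
\]
Hence $|\delta_zW_3|\le C\|\delta_z(\mathcal KI_2,\mathcal K^*I^*)\|_{L^2(E)}$ pointwise. The Gagliardo seminorm of order $1-2\eps$ is a multiple of the $\dot H^{1-2\eps}$ norm, with the same factor on both sides. So $\|W_3\|_{L^2_s\dot H^{1-2\eps}}\le C\eps^{-1}$.

By \eqref{cmp2}, the last two terms of \eqref{three} are at most $C\eta\mathcal J+C\eps^{-1}\|D_\eps\|$. For the first, put $h_\eps(s)=\eps\|W_1(s)\|_{L^2_vH^{1-2\eps}}$, which is bounded in $L^2(0,T)$. By \eqref{dualb}, $\big\||\varphi|_\infty+|\nabla\varphi|_2\big\|\le C\vartheta^{1/4}$. So the first term is at most $C\vartheta^{1/4}\|\mathcal J+D+\eps^{-1}h_\eps D_\eps\|$. This proves \eqref{rad} with $\omega=1+\vartheta^{1/4}h_\eps$.

\smallskip\noindent\underline{Step 5}. Conclusion.
Take the supremum over $g$ and $\zeta$ in \eqref{id}. The bounds obtained are nondecreasing in $t$, so \eqref{Pi} and \eqref{rad} give
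\[
\|U\|+\mathcal R\le C\eta(\|U\|+\|Z\|+\mathcal J)+C\eps^{-1}\|\omega D_\eps\|.
\]
Combine this with \eqref{step1}. For $\vartheta$ small, independently of $\eps$, the terms containing $\eta$ are absorbed, and $\|Z\|\le C\eps^{-1}\|\omega D_\eps\|$. Therefore
\[
D_\eps(t)^2\le e^{-2/\eps}+2\|D_\eps\|\,\|Z\|\le e^{-2/\eps}+\frac C\eps\int_{t_0}^t\omega^2D_\eps^2\,ds .
\]
By Gronwall's inequality and \eqref{rad}, $D(t)^2\le\exp\big((C\vartheta^{1/2}-2)/\eps\big)$. Take $C\vartheta^{1/2}\le1$ and let $\eps\to0$. Then $D=0$ on $[t_0,t_0+\vartheta]$.

Hence $X_1=X_2$ a.e.\ on $\{\rho_0>0\}$. This implies $\rho_1=\rho_2$, and $u_1=u_2$ a.e.\ where the density is positive. The transfer equation gives $I_1=I_2$. The momentum equation then reduces to $L\delta u=0$ with $\delta u\in\DD$, so $\delta u=0$. This completes the proofs of Theorems \ref{th1} and \ref{th3}. \qed

\section{Necessity and sufficiency of the initial layer condition}

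\begin{proof}[Proof of Theorem \ref{th2}]
\underline{Step 1}. Necessity. Suppose that a solution exists on $[0,T]$. Then $\log J(T)\in L^\infty$ by (3), and Lemma \ref{layer} gives $\Psi_T\in L^\infty$. By \eqref{res}, $\Psi_1\in L^\infty$, which is \eqref{comp}.

\smallskip\noindent\underline{Step 2}. Sufficiency. This is Theorem \ref{th1}. The solution constructed there satisfies $\beta\le C\beta_0$. So \eqref{layerlim} follows from Lemma \ref{layer} and \eqref{b0}.

\smallskip\noindent\underline{Step 3}. Data without a solution. Let $\chi\ne0$ be a real Schwartz function whose Fourier transform is nonnegative and supported in $\{1<|\xi|<2\}$. Put
\[
\rho_0=1,\qquad u_0=\nabla\phi,\qquad\phi(x)=\sum_{j\ge1}\frac1j\chi(2^jx).
\]
The $j$-th term of $u_0$ has $L^2$ norm $C2^{-j/2}/j$. So $u_0\in B^{1/2}_{2,r}$ for every $r>1$. We have $\Psi_1=R_1\phi-\phi$, and $R_1\phi\in H^2\subset L^\infty$. The Fourier transform of $\phi$ is nonnegative and not integrable, so $\phi\notin L^\infty$. Thus \eqref{comp} fails, and by Step 1 there is no solution.
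\end{proof}

\begin{thebibliography}{99}

\bibitem{CCK} Y. Cho, H. J. Choe and H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004).

\bibitem{CD} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008).

\bibitem{Da} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, \emph{Invent. Math.} 141 (2000).

\bibitem{DD} R. Danchin and B. Ducomet, On a simplified model for radiating flows, \emph{J. Evol. Equ.} 14 (2014).

\bibitem{DFP} R. Danchin, F. Fanelli and M. Paicu, A well-posedness result for viscous compressible fluids with only bounded density, arXiv:1804.09503.

\bibitem{DM} R. Danchin and P. B. Mucha, Compressible Navier--Stokes equations with ripped density, arXiv:1903.09396.

\bibitem{De} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, \emph{Comm. Partial Differential Equations} 22 (1997).

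\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).

\bibitem{DFN} B. Ducomet, E. Feireisl and \v S. Ne\v casov\'a, On a model in radiation hydrodynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988).

\bibitem{GLLZ} H. Gong, J. Li, X.-G. Liu and X. Zhang, Local well-posedness of isentropic compressible Navier--Stokes equations with vacuum, arXiv:1905.07851.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density, \emph{Int. Math. Res. Not.} (2025).

\bibitem{H95} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995).

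\bibitem{H02} D. Hoff, Dynamics of singularity surfaces for compressible, viscous flows in two space dimensions, \emph{Comm. Pure Appl. Math.} 55 (2002).

\bibitem{H06} D. Hoff, Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow, \emph{SIAM J. Math. Anal.} 37 (2006).

\bibitem{Hu} X. Huang, On local strong and classical solutions to the three-dimensional barotropic compressible Navier--Stokes equations with vacuum, \emph{Sci. China Math.} 64 (2021).

\bibitem{LZ} Y. Li and S. Zhu, Existence results for compressible radiation hydrodynamic equations with vacuum, arXiv:1312.5337.

\bibitem{LZ2} Y. Li and S. Zhu, Existence results and blow-up criterion of compressible radiation hydrodynamic equations, arXiv:1407.7830.

\bibitem{LiZo} X. Liao and S. M. Zodji, Global-in-time well-posedness of the compressible Navier--Stokes equations with striated density, arXiv:2405.11900.

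\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{Lo} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006).

\bibitem{PV} L. Pescatore and A. Violini, Uniqueness of solutions to the 2D compressible Navier--Stokes equations for bounded densities, arXiv:2610.18178.

\bibitem{WWX} X. Wang, J. Wu and F. Xu, Fujita--Kato solution for the 3D compressible pressureless Navier--Stokes equations with discontinuous and large-variation density, arXiv:2508.09764.

\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).

\bibitem{Zh} P. Zhang, Global Fujita--Kato solution of 3-D inhomogeneous incompressible Navier--Stokes system, \emph{Adv. Math.} 363 (2020).

\end{thebibliography}

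\end{document}
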